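# Decomposition numbers of the generalized Temperley–Lieb algebras of types $E$ and $F$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We realize the generalized Temperley–Lieb algebras of types $E_n$ and $F_n$ on walks in two infinite trees. This gives their decomposition numbers in any characteristic (other than 2 in type $F$), except at finitely many values of the parameter, and except for the multiplicities of at most two simple modules of dimension at most two. These numbers grow exponentially with $n$, even at $q=1$ in characteristic zero.

## Introduction

Graham [9] attached to each Coxeter graph a quotient of its Hecke algebra, generalizing the Temperley–Lieb algebra. The quotients of types $E_n$ and $F_n$ are finite dimensional for all $n$, although the Coxeter groups are infinite for large $n$. Fan [5] studied their generic representations. In type $E$ there is a diagram calculus due to tom Dieck [3], which R.M. Green [13] proved to be faithful.

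The modular theory is well understood for the Temperley–Lieb algebra [8, 17] and for the blob algebra [1, 15], to which Green's decorated tangles [12] relate types $B$ and $D$. For these two algebras all decomposition numbers are $0$ or $1$. We know of no corresponding results for the infinite Coxeter groups of types $E$ and $F$. The closest work may be that of Morris and Martin [16], on a different tower of diagram algebras which can degenerate away from roots of unity.

Here we give one formula for the decomposition numbers in both families (Theorem 4.2). The answer is unlike the classical one: at $q=1$, for example, the multiplicities in type $F$ include all the Fibonacci numbers. The solution is incomplete in two respects. We exclude a short list of parameters, and we do not compute the multiplicities of the "small" simple modules defined in §1.

We use several standard devices: path models for the Temperley–Lieb relations [4, 7], cellular bases indexed by walks [6, 14], and truncation by an idempotent [2, 11]. The main steps are to find the right trees and to compute the ranks of the cell forms beyond the first vertex of weight zero.

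## 1. Generalized Temperley–Lieb algebras of types $E$ and $F$

The graph $E_n$ ($n\ge6$) is a line of nodes $1,2,\dots,n-1$, with a further node $0$ joined to $3$. The graph $F_n$ ($n\ge4$) is a line of nodes $-1,0,1,\dots,n-2$, in which the edge $\{0,1\}$ has label $4$. The generalized Temperley–Lieb algebra is the $\mathbb Z[\delta]$-algebra with a generator $b_i$ for each node, and relations
$$
\begin{aligned}
b_i^2&=\delta b_i,\\
b_ib_j&=b_jb_i&&\text{if $i,j$ are not joined},\\
b_ib_jb_i&=b_i&&\text{if $i,j$ are joined by an unlabelled edge},\\
b_ib_jb_ib_j&=2b_ib_j&&\text{if $i,j$ are joined by an edge labelled }4.
\end{aligned}
$$
The Hecke parameter $q$ satisfies $\delta^2=q+2+q^{-1}$. The algebra is free of finite rank, with a basis of monomials indexed by the fully commutative elements [5, 9].

Put $m=n$ in type $E$ and $m=n-1$ in type $F$, so that the last generator is $b_{m-1}$. We denote the algebra by $G_m$.

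Call a simple module *small* if $b_{m-1}$ annihilates it, and *large* otherwise. In type $E$, the only small module is the one-dimensional module annihilated by every generator. In type $F$, the small modules are the simple modules of the type $A_2$ quotient generated by $b_{-1}$ and $b_0$. There are at most two of these, each of dimension at most two.

## 2. Walks

Let $K=\mathbb Q(\delta)$. To each type we attach a tree $\Gamma$ with root $0$, and nonzero *weights* $d_x\in K$ satisfying
$$\sum_{y\sim x}d_y=\delta d_x.$$

In type $E$, the tree is the ray $0,1,2,\dots$, with a leaf $0'$ joined to $0$ and a leaf $2'$ joined to $2$. The weights are determined by $d_0=1$. Thus $d_{x'}=d_x/\delta$, and
$$\delta d_1=\delta^2-1,\qquad d_2=\delta^2-2,\qquad \delta d_3=(\delta^2-1)(\delta^2-3),\qquad d_4=\delta^4-5\delta^2+5,$$
$$\delta d_5=\delta^6-6\delta^4+9\delta^2-3,\qquad d_6=(\delta^2-1)(\delta^2-2)(\delta^2-4).$$

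In type $F$, the root $0$ is a leaf joined to $1$, and two rays $2^+,3^+,\dots$ and $2^-,3^-,\dots$ are attached to $1$. The weights are determined by
$$d_0=1,\qquad d_1=\delta,\qquad d_{2^+}=\delta^2/2,\qquad d_{2^-}=(\delta^2-2)/2.$$

The *depth* $|x|$ is the distance from $x$ to the root. A step is *outward* if it increases depth, and *inward* otherwise. We use the same symbol for a graph and its adjacency matrix.

Consider finite dimensional $K$-spaces $N=\bigoplus N_x$ graded by the vertices of $\Gamma$. Let $T_x$ be the one-dimensional space in degree $x$. Define a functor $N\mapsto NV$, $f\mapsto f\otimes1$, by $(NV)_y=\bigoplus_{x\sim y}N_x$. Then $T_xV^a$ has as a basis the walks of length $a$ from $x$, graded by their endpoints.

For adjacent $x,y$, put $\beta_{xy}=d_y/d_x$ if the step $x\to y$ is outward, and $\beta_{xy}=1$ otherwise. Put $\alpha_{xy}=1/\beta_{yx}$, so that $\alpha_{xy}\beta_{xy}=d_y/d_x$.

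Let $\cup:N\to NV^2$ append $\sum_y\alpha_{xy}(x,y,x)$ to a vector of degree $x$. Let $\cap:NV^2\to N$ delete a final segment $(x,y,x)$ with the factor $\beta_{xy}$, and annihilate walks with no such final segment. These maps satisfy the zigzag identities, and $\cap\cup=\delta$. Hence every Temperley–Lieb diagram acts. We write $e_i$ for $\cup\cap$ in positions $i,i+1$.

Give $T_xV^a$ the bilinear form in which walks are orthogonal, and each step $y\to z$ contributes a factor $\beta_{zy}$ to the value of a walk on itself. Denoting adjoints by $*$, we have $\cup^*=\cap$.

If $f$ is an endomorphism of $NV$, its *closure* is $\operatorname{cl}f=\cap(f\otimes1)\cup$. Closure preserves the trace $\operatorname{tr}f=\sum_xd_x\operatorname{Tr}(f_x)$.

Put $M=T_0$ in type $E$, and $M=T_0\oplus T_0\oplus T_{2^-}$ in type $F$.

**Proposition 2.1.** *There is a degree preserving action $\rho$ of $G_m$ on $MV^m$ in which $\rho(b_i)=e_i$ for $i\ge1$, and the other generators act as follows.*

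*In type $E$, $\rho(b_0)$ is $\delta$ times the projection onto the walks $(x_0,\dots,x_m)$ with $x_3\in\{0',2'\}$.*

*In type $F$,*
$$\rho(b_{-1})=\frac\delta2\begin{pmatrix}1&1&0\\1&1&0\\0&0&0\end{pmatrix},\qquad \rho(b_0)=\frac1\delta\begin{pmatrix}0&0&0\\0&2&\delta^2-2\\0&2&\delta^2-2\end{pmatrix}.$$
*The first matrix acts on $M$. The second acts on $(MV)_1$ and is extended by zero on $(MV)_{3^-}$.*

*Proof.* In type $E$, let $g$ be the projection. It commutes with $e_i$ for $i\ne3$, because $e_i$ changes only $x_i$. The vertex $x_2$ is $0$ or $2$, and has one primed neighbour, of weight $d_{x_2}/\delta$. Thus $e_3ge_3=e_3/\delta$. If $x_3$ is primed then $x_2=x_4$, so also $ge_3g=g/\delta$.

In type $F$, the commutation relations are clear. Both matrices have rank one and trace $\delta$, and their product has trace $1$. This gives the relations involving only $b_{-1}$ and $b_0$. Finally, $\operatorname{cl}\rho(b_0)=2z$, where $z=\operatorname{diag}(0,1,1)$. Hence $e_1\rho(b_0)e_1=2ze_1$, and the remaining relations follow from $z\rho(b_0)=\rho(b_0)z=\rho(b_0)$. ∎

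We keep this notation $z$ in type $F$. In type $E$, let $z$ be the projection onto the walks with $x_1=0'$. Then
$$\rho(b_0b_2)=\delta ze_2\quad\text{in type }E,\qquad \rho(b_1b_0b_1)=2ze_1\quad\text{in type }F.\tag{1}$$

## 3. Review of results in type $A$

Let $k$ be a field of characteristic $p\ge0$, and specialize $\delta$ to a nonzero element of $k$. The Temperley–Lieb algebra $TL_j$ has cell modules $S_i(j)$, spanned by half diagrams with $i$ propagating edges. The quotient $D_i(j)$ by the radical of the cell form is simple. The number $t_{ia}=[S_i(j):D_a(j)]$ is independent of $j\geq a$ of the correct parity.

Define Chebyshev polynomials by
$$U_i(v+v^{-1})=\frac{v^{i+1}-v^{-i-1}}{v-v^{-1}},\qquad C_i(v+v^{-1})=v^i+v^{-i}.$$
Let $\ell\ge1$ be minimal such that $U_{\ell-1}(\delta)=0$ in $k$. If there is no such $\ell$, then $(t_{ia})$ is the identity matrix. Otherwise, every positive integer has a unique digit expansion $\sum a_sP_s$ with place values $(P_0,P_1,P_2,\dots)=(1,\ell,\ell p,\dots)$. If $p=0$, only $P_0$ and $P_1$ are used, and $a_1$ is unbounded.

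**Theorem 3.1** ([8, 1, 17]). *Let $a+1=\sum_{s\le r}a_sP_s$ with $a_r\ne0$. Then $t_{ia}=1$ if*
$$i+1=a_rP_r\pm a_{r-1}P_{r-1}\pm\dots\pm a_0$$
*for some choice of signs, and $t_{ia}=0$ otherwise.*

**Lemma 3.2.** *For each $i$ there is an $N$ such that $S_N(N+2i)$ is simple.*

*Proof.* If $\ell$ does not exist, any $N$ will do. Otherwise apply Theorem 3.1, with $N+1=\ell$ if $p=0$, and with $N+1=\ell p^r>2i$ if $p>0$. ∎

Let $\operatorname{Cat}(i)=\dim S_0(2i)$ be the Catalan number. Put $\zeta=\sum_i\operatorname{Cat}(i)\tau^{2i+1}$, so that $\zeta+\zeta^{-1}=\tau^{-1}$. We shall use the familiar identities
$$X^j=\sum_i\dim S_i(j)\,U_i(X),\qquad \sum_j\dim S_i(j)\,\tau^{j+1}=\zeta^{i+1},\tag{2}$$
$$1+\sum_{j\ge1}C_j(X)\zeta^j=\frac{1-\zeta^2}{1-X\zeta+\zeta^2}=\frac{1-2\tau\zeta}{1-\tau X}.\tag{3}$$

## 4. The main results

We call the specialization of $\delta$ to $k$ *regular* in the following cases.

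* In type $E$, we require that $\delta,d_1,\dots,d_5$ be nonzero in $k$. Equivalently, $q$ is not a root of the product of cyclotomic polynomials $\Phi_2\Phi_3\Phi_4\Phi_6\Phi_{10}\Phi_{18}$.
* In type $F$, we require that $2\delta(\delta^2-2)\ne0$. We also exclude the case where $p=3$ and $q$ has order $10$, and the case where $p=5$ and $q$ has order $6$.

From now on the specialization is regular. The generic case $k=K$ is included.

The *core* $\Gamma_0$ is the largest subtree containing $0$ whose weights are all nonzero in $k$. A *wall* is a vertex outside $\Gamma_0$ but adjacent to it. There is at most one wall on each infinite arm of $\Gamma$, and there are no others. If $w$ is a wall, we write $w+j$ for the vertex reached from it by $j$ outward steps.

Let $\Lambda$ be the set of vertices $x$ with $(MV^{m-2})_x\neq0$.

**Theorem 4.1.** *For each $x\in\Lambda$, the $K\otimes G_m$-module $(MV^m)_x$ has exactly one large composition factor, $W(x)$. Over $k$ there are pairwise nonisomorphic, absolutely simple, large modules $L(x)$, $x\in\Lambda$, which equal $W(x)$ when $k=K$.*

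*In type $E$ these are all the large simple modules. In type $F$ the remaining ones are the large simple modules of the quotient $G_m/(b_{-1},b_0)=TL_m$, and none of these occurs in the reduction of any $W(x)$.*

For example, in type $E_8$ we have $\Lambda=\{0,2,4,6\}$. The corresponding spaces of walks have dimensions $51$, $85$, $36$ and $9$.

Write $[W(x):L(y)]$ for the multiplicity of $L(y)$ in a reduction of $W(x)$ to $k$.

**Theorem 4.2.** *Let $x,y\in\Lambda$.*

1. *If $y$ lies in the core or is a wall, then $[W(x):L(y)]$ is $1$ for $x=y$, and $0$ otherwise.*
2. *If $y=w+1+a$, where $w$ is a wall and $a\ge0$, then*
$$[W(x):L(y)]=\sum_{i=0}^{a}t_{ia}\,C_{i+1}(\Gamma)_{xw}.$$

The answer therefore depends on the specialization only through $\ell$, $p$ and the positions of the walls. The entries of $C_j(\Gamma)$ are evaluated in §7.

## 5. Combinatorics of walks

The next lemma explains the less obvious conditions in the definition of regularity.

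**Lemma 5.1.** *If there is a wall, then $\Gamma_0$ has a strictly positive real eigenfunction with eigenvalue at least $2$.*

*Proof.* Suppose that $\Gamma_0$ is infinite. It then has two finite arms and one infinite arm. Choose a large eigenvalue, solve the eigenvalue equation along each finite arm starting from its leaf, scale the two solutions to agree at the branch vertex, and continue along the infinite arm. The resulting function is positive.

If $\Gamma_0$ is finite, then by the Perron–Frobenius theorem it suffices to show that it is not a Dynkin diagram. In type $E$ it contains $\widetilde E_7$.

In type $F$ we have $2d_{j^+}=\delta C_{j-1}(\delta)$, so $3^+$ is not a wall. Also $2d_{3^-}=\delta(\delta^2-4)$. If this vanishes, no $d_{j^+}$ vanishes and the core is infinite. A Dynkin core therefore has one wall of depth $4$ and the other of depth $4$, $5$ or $6$. Up to units, the relevant weights are as follows, where $Q=\delta^2$.

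| depth | arm $-$ | arm $+$ |
|---|---|---|
| 4 | $Q^2-5Q+2$ | $Q-3$ |
| 5 | $Q^2-6Q+6$ | $Q^2-4Q+2$ |
| 6 | $Q^3-7Q^2+11Q-2$ | $Q^2-5Q+5$ |

The pairs of walls $(4^-,4^+)$, $(4^-,5^+)$ and $(5^-,4^+)$ each force $2Q=0$. The pairs $(4^-,6^+)$ and $(6^-,4^+)$ give the two excluded cases. ∎

We now construct an integral form of the spaces of walks. Let $\mathcal O$ be the localization of $\mathbb Z[\delta]$ at the kernel of its map to $k$. Let $\bar\Gamma$ consist of the core and the walls. Put $X_x=T_x$ for $x\in\bar\Gamma$, and $X_{w+j}=T_wV^j$ for each wall $w$.

For each step $x\to y$, define $s_{xy}:X_y\to X_xV$ as follows. If both ends lie in $\bar\Gamma$, it is the natural inclusion. Otherwise it is the identity for an outward step, and $\cup$ for an inward step. In every case
$$\cap\,(s_{xy}\otimes1)=s_{yx}^*.\tag{4}$$
Composing along a walk $\omega$ of length $a$ from $x$ to $y$ gives a map $s_\omega:X_y\to X_xV^a$.

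Let $\mathcal C$ have as objects the direct sums of the spaces $T_xV^a$ with $x\in\bar\Gamma$. Its morphisms $T_{x'}V^{a'}\to T_xV^a$ are the $\mathcal O$-linear combinations of the maps $s_\omega s_{\omega'}^*$. Here $\omega,\omega'$ start at $x,x'$, have lengths $a,a'$, and share an endpoint.

**Proposition 5.2.** *The collection $\mathcal C$ is a category. It is stable under $*$ and $\otimes1$, and contains all Temperley–Lieb diagrams. The maps $s_\omega s_{\omega'}^*$ form bases of its morphism spaces. On each endomorphism algebra this basis is cellular in the sense of* [10]*, the cells being the endpoints, ordered by depth.*

*Proof.* Let $\mathcal S$ be the $\mathcal O$-span of the $s_\omega$ for walks with both ends in $\bar\Gamma$. It is closed under concatenation. We claim that $\mathcal S$ is also spanned by the maps obtained from walks lying entirely in $\bar\Gamma$ by inserting cups.

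An excursion beyond a wall is a system of cups, so each $s_\omega$ has this form. For the converse, it suffices to show that a system of cups placed at a vertex $x\in\bar\Gamma$ lies in $\mathcal S$. We may assume that it has a single outermost cup. If $x$ is a wall, the system is an excursion beyond $x$. Otherwise, expand the outermost cup, whose coefficients $\alpha_{xy}$ lie in $\mathcal O$, and use induction on the number of cups. This proves the claim.

A cap applied to a walk in $\bar\Gamma$ gives zero, or a shorter walk multiplied by some $\beta_{xy}\in\mathcal O$. Every Temperley–Lieb diagram consists of caps followed by cups. Hence $\mathcal S$ is stable under all diagrams.

By (4), bending round the last $a'$ strands identifies $s_\omega s_{\omega'}^*$ with the element of $\mathcal S$ given by $\omega$ followed by the reverse of $\omega'$. Under this identification, composition is concatenation followed by caps, and $\otimes1$ is insertion of a cup. This proves the first two assertions.

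The space $X_x$ is the sum of one copy of $T_x$, spanned by an outward walk, and components of smaller depth. Evaluate $s_\omega$ on this outward walk. The result is a nonzero multiple of $\omega$, plus walks which are nowhere deeper than $\omega$ and somewhere less deep. Thus, for each object $N$, the walks ending at $x$ give a basis of $N_x$.

If $\omega,\omega'$ end at $x$, then $s_\omega s_{\omega'}^*$ vanishes in every degree $y\ne x$ with $|y|\ge|x|$. In degree $x$ it is the outer product of two of the basis vectors just found. These maps are therefore linearly independent. Moreover, those with endpoints of depth less than $r$ span the ideal of morphisms vanishing at all depths $\ge r$. The cellular axioms follow by expanding $fs_\omega$ in the basis, for any morphism $f$. ∎

Let $\Delta_x(N)$ be the reduction to $k$ of the lattice in $N_x$ spanned by these basis vectors. Let $L_x(N)$ be its quotient by the radical of the bilinear form. Both are functors on $k\otimes\mathcal C$. By [10], the nonzero $L_x(N)$ are absolutely simple and pairwise nonisomorphic, and are all the simple modules of $k\otimes\operatorname{End}_{\mathcal C}(N)$.

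Since $\operatorname{End}(N)$ is an idempotent truncation of $\operatorname{End}(N\oplus N')$, the number
$$\mu_{xy}=[\Delta_x(N):L_y(N)]$$
is the same for all $N$ with $L_y(N)\ne0$. In particular,
$$\dim N_x=\sum_y\mu_{xy}\dim L_y(N).\tag{5}$$

**Lemma 5.3.** *Let $x,y\in\Gamma_0$. Then $L_x(T_wV^j)=0$ for every wall $w$. The space $L_x(T_yV^j)$ has as a basis the walks of length $j$ from $y$ to $x$ in $\Gamma_0$.*

*Proof.* Let $\xi,\eta:T_x\to T_wV^j$ be morphisms of $\mathcal C$. Closing all $j$ strands of $\eta\xi^*$ gives an element of $\operatorname{End}_{\mathcal C}(T_w)=\mathcal O$. Hence
$$d_x\langle\xi,\eta\rangle=\operatorname{tr}(\eta\xi^*)\in d_w\mathcal O,$$
which proves the first assertion. If $\omega$ meets a wall $w$, then $s_\omega$ factors through some $T_wV^a$, and so vanishes in $L_x$. The remaining walks are orthogonal, and the form takes a unit value on each of them. ∎

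For the rest of this section we work over $k$.

**Lemma 5.4.** *Suppose that there is a wall, and let $y\in\Gamma_0$. The map $S_0(2i)\to L_y(T_yV^{2i})$ given by $c\mapsto1\otimes c$ is injective.*

*Proof.* Suppose that $c\ne0$ lies in the kernel. By Lemma 5.3, $1\otimes c$ is a combination of maps $s_\omega$ whose walks meet walls. Therefore $1\otimes c\otimes1_N$ induces zero on $L_x$, for every $N$ and every $x\in\Gamma_0$.

Choose $N$ as in Lemma 3.2. The element $c\otimes1_N$ of $S_N(N+2i)$ is nonzero, and the cell form is nondegenerate. So there is a combination $f$ of diagrams such that $f(c\otimes1_N)\in TL_N$ acts as $1$ on $D_N(N)$. This element annihilates the $TL_N$-module $L_x(T_yV^N)$, which therefore has no composition factor $D_N(N)$.

We now compute the same multiplicity directly. By idempotent truncation, $[L_x(T_yV^j):D_a(j)]$ does not depend on $j\ge a$. Also $\dim L_x(T_yV^j)=(\Gamma_0^j)_{xy}$. The matrix $(\dim D_a(j))$ is unitriangular, so (2) gives
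$$[L_x(T_yV^N):D_N(N)]=\sum_rt_{rN}\,U_r(\Gamma_0)_{xy}.$$
Let $\phi$ be the eigenfunction of Lemma 5.1, with eigenvalue $\lambda\ge2$. Multiplying by $\phi_x$ and summing over $x$ gives $\phi_y\sum_rt_{rN}U_r(\lambda)>0$. This is a contradiction. ∎

The next result is the main computation of the paper.

**Proposition 5.5.** *Let $w$ be a wall, $u$ any vertex, and $j\ge1$. Then*
$$\dim L_u(T_wV^j)=\sum_{2i+2\le j}2\operatorname{Cat}(i)\,\dim L_u(T_wV^{j-2i-2})+\kappa,$$
*where $\kappa=\dim D_a(j-1)$ if $u=w+1+a$ with $a\ge0$, and $\kappa=0$ otherwise.*

*Proof.* Let $y$ be the inward neighbour of $w$, and put $\iota=s_{wy}$. Then $\iota^*\iota=d_w/d_y=0$.

We first split off copies of $T_w$. Let $c$ run over the diagram basis of $S_0(2i)$. By Lemmas 5.3 and 5.4, there are combinations $\lambda_c:T_y\to T_yV^{2i}$ of walks in $\Gamma_0$ which are dual to the elements $1\otimes c$. Define two maps $T_w\to T_wV^{2i+2}$ by
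$$l_c=(\iota\otimes1)(\lambda_c\otimes1)s_{yw},\qquad r_c=(1_{T_wV}\otimes c\otimes1)\,\cup.$$
Then $l_{c'}^*l_c=0$. By (4), $r_{c'}^*l_c$ is $1$ if $c=c'$, and $0$ otherwise. At intermediate times the walks in $l_c$ lie in the core, and there are no nonzero maps $T_x\to T_w$ for $x\in\Gamma_0$. Hence
$$(f^*\otimes1)\,l_c=0\quad\text{for all }f:T_w\to T_wV^b\text{ with }0<b<2i+2.\tag{6}$$

Define endomorphisms $\pi_i$ of $T_wV^{2i+2}$ inductively by
$$\tilde r_c=\Big(1-\sum_{h<i}\pi_h\otimes1\Big)r_c,\qquad \pi_i=\sum_c\big(l_c\tilde r_c^{\,*}+\tilde r_cl_c^*\big)-\sum_{c,c'}(\tilde r_c^{\,*}\tilde r_{c'})\,l_cl_{c'}^*.$$
Suppose that the $\pi_h\otimes1$ with $h<i$ are orthogonal self-adjoint idempotents. They annihilate the $\tilde r_c$, and by (6) they annihilate the $l_c$. The Gram matrix of the maps $l_c,\tilde r_c$ thus has the block form
$$\begin{pmatrix}0&1\\1&B\end{pmatrix},\qquad\text{with inverse}\qquad\begin{pmatrix}-B&1\\1&0\end{pmatrix}.$$
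It follows that $\pi_i$ is a self-adjoint idempotent, orthogonal to the earlier ones. It fixes the $l_c$ and $\tilde r_c$, and its image is a sum of $2\operatorname{Cat}(i)$ copies of $T_w$.

The idempotents $\pi_i\otimes1$ on $T_wV^j$ account for the sum in the statement. Put $\nu=1-\sum_{2i+2\le j}\pi_i\otimes1$ and $\Delta=\Delta_u(T_wV^j)$. It remains to show that the form on $\nu\Delta$ has rank $\kappa$.

The basis of $\Delta$ consists of walks of three kinds.

1. Walks whose first step is inward. These lie in the image $I$ of $\iota\otimes1$.
2. Walks whose first step is outward and which return to $w$. These lie in the image of some $r_c\otimes1$, so $\nu$ annihilates them.
3. Walks whose first step is outward and which never return. These occur only if $u=w+1+a$, and are the maps $1_{T_wV}\otimes h$ with $h$ in the diagram basis of $S_a(j-1)$.

Let $H$ be the span of the walks of the third kind. The form on $H$ is the cell form of $S_a(j-1)$, and so has rank $\kappa$.

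The map $\iota^*\otimes1$ annihilates $I$. It also annihilates $H$, because its composite with $1\otimes h$ factors through $T_yV^a$, whose component in degree $u$ is zero. Thus $I$ is orthogonal to $I+H$. Furthermore, each $l_c^*\otimes1$ annihilates $I+H$, so the formula for $\pi_i$ shows that $\nu\xi-\xi\in I$ for all $\xi\in I+H$.

Consequently $\nu$ maps $I+H$ onto $\nu\Delta$ and preserves the form. The rank of the form on $\nu\Delta$ is therefore $\kappa$. ∎

## 6. Proofs of the main results

Put $P_j=\operatorname{End}_{\mathcal C}(MV^j)$, regarded as a subalgebra of $P_{j+1}$. By regularity, the operators of Proposition 2.1 lie in $P_m$, as does $z$.

If $(MV^j)_x\ne0$, then $X_x$ is a direct summand of $MV^j$ in $\mathcal C$. Indeed, $x$ is reached from a summand of $M$ by an outward walk $\omega$ of length at most $j$ and of the same parity. We have $s_\omega^*s_\omega=1$, and we may add cups because $\delta$ is a unit. In particular, $L_x(MV^j)\ne0$.

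**Lemma 6.1.** *For $j\ge1$, the $\mathcal O$-algebra $P_j$ is generated by $z$ and those $\rho(b_i)$ which involve only the first $j$ steps.*

*Proof.* In type $E$, $P_1$ is spanned by $1$ and $z$. In type $F$, $P_1=\operatorname{Mat}_3(\mathcal O)\times\mathcal O$. The elements $z$ and $\rho(b_{-1})$ generate the matrix units on the first two coordinates, and $\rho(b_0)$ then supplies the others.

Now consider $P_{j+1}$. By bending a strand, every morphism $MV^{j-1}\to MV^{j+1}$ has the form $(f\otimes1)\cup$ with $f\in P_j$. Hence $J=P_je_jP_j$ contains every endomorphism which factors through $MV^{j-1}$. Call $x$ *old* if $(MV^{j-1})_x\ne0$. By the remark before the lemma, $J$ contains all basis elements with an old endpoint.

In any other basis element, both walks end with the same outward step $y\to x$. The element therefore equals
$$(s_\eta\otimes1)\,s_{yx}s_{yx}^*\,(s_{\eta'}^*\otimes1).$$
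If $y\notin\Gamma_0$, then $s_{yx}=1$ and this lies in $P_j$. If $y\in\Gamma_0$, the identity of $T_yV$ is a combination of the maps $s_{yu}s_{yu}^*$, for $u\sim y$, with unit coefficients. So the element lies in $P_j+J$, provided that all neighbours of $y$ other than $x$ are old.

This proviso fails only in type $E$ with $j=y=2$. There we need one further element, the projection onto the walk $(0,1,2,2')$, and this is congruent to $\rho(b_0)/\delta$ modulo $J$. ∎

Let $\epsilon=b_{m-1}/\delta$. Adding a cup identifies $P_{m-2}$ with $\rho(\epsilon)P_m\rho(\epsilon)$.

**Lemma 6.2.** *Over $\mathcal O$, the map $\rho$ takes $\epsilon G_m\epsilon$ onto $P_{m-2}$.*

*Proof.* We have $e_{i+1}(ze_i)e_{i+1}=ze_{i+1}$ for $i\ge1$. By (1), it follows that $ze_{m-1}\in\rho(G_m)$. Now apply Lemma 6.1. ∎

**Lemma 6.3.** *In type $F$, the algebra $k\otimes G_m$ has at most $3\lfloor m/2\rfloor$ large simple modules.*

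*Proof.* We work over $k$. Let $B_j$ be generated by $b_{-1},\dots,b_{j-1}$, with the relations of §1, together with an idempotent $z$ commuting with $b_i$ for $i\ge1$. Impose also those of the following relations whose generators are present:
$$zb_0=b_0z=b_0,\qquad 2b_{-1}zb_{-1}=\delta b_{-1},\qquad b_1b_0b_1=2zb_1.$$

Put $u=b_{m+1}\cdots b_1$ and $u^*=b_1\cdots b_{m+1}$ in $G_{m+2}$. Then $u^*u=\delta b_1$, $uu^*=\delta b_{m+1}$, and $b_iu=ub_{i+2}$ for $1\le i<m$. These identities and the defining relations show that
$$b_i\mapsto b_ib_{m+1}/\delta,\qquad z\mapsto ub_0u^*/(2\delta)$$
defines a homomorphism from $B_m$ to $b_{m+1}G_{m+2}b_{m+1}$. Multiplication by $b_{m+1}$ is injective on $G_m$, by the monomial basis. Hence $G_m$ embeds in $B_m$.

The relations give $b_0B_0b_0\subseteq kb_0$. Thus $B_1=B_0+B_0b_0B_0$, and $b_1B_1b_1\subseteq B_0b_1$. By induction, for $j\ge1$,
$$B_{j+1}=B_j+B_jb_jB_j,\qquad b_jB_{j+1}b_j=B_{j-1}b_j.$$
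Since $zb_{m-1}\in G_m$, it follows that $\epsilon G_m\epsilon=\epsilon B_m\epsilon$ is a quotient of $B_{m-2}$.

Let $N_j$ be the number of simple $B_j$-modules. For any idempotent $e$ of an algebra $B$, the simple modules correspond to those of $eBe$ together with those of $B/BeB$. Taking $e=b_{j-1}/\delta$ gives $N_0\le1+2$ and $N_1\le1+2$. For $j\ge2$, the quotient $B_j/B_jeB_j$ is a quotient of $B_1$, so $N_j\le N_{j-2}+3$. Therefore $N_{m-2}\le3\lfloor m/2\rfloor$. ∎

*Proof of Theorem 4.1.* The exact functor $N\mapsto\epsilon N$ annihilates the small modules, and matches the large simple modules with the simple $\epsilon G_m\epsilon$-modules [11, §6.2]. It takes $\Delta_x(MV^m)$ to $\Delta_x(MV^{m-2})$.

By Lemma 6.2, we may define $L(y)$, for $y\in\Lambda$, by
$$\epsilon L(y)\cong L_y(MV^{m-2}).$$
These modules are absolutely simple and pairwise nonisomorphic, and they are the only large composition factors of the $\Delta_x(MV^m)$. Over $K$ the forms are nondegenerate, so $(MV^m)_x$ has the single large factor $W(x)$. Small modules have only small factors after reduction. Hence
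$$[W(x):L(y)]=\mu_{xy}.\tag{7}$$

It remains to prove that the lists are complete. In type $E$, Fan showed that over $\mathbb Q(q^{1/2},\sqrt\delta)$ the algebra is a direct sum of $n/2+1$ matrix algebras if $n$ is even, and of $(n+5)/2$ if $n$ is odd [5, Theorem 5.6.1 and Lemma 8.1.2]; see also [13, §§3, 5]. This number is $|\Lambda|+1$, so the list is complete over $K$. It is then complete over $k$, since every simple module occurs in the reduction of the regular module.

In type $F$, we have $|\Lambda|=2\lfloor m/2\rfloor$, and $TL_m$ has $\lfloor m/2\rfloor$ large simple modules. The latter are annihilated by $b_0$. No $L(y)$ is annihilated by $b_0$, by (1) and the fact that $z$ generates $P_{m-2}$ as a two-sided ideal. Lemma 6.3 shows that there are no further large simple modules. ∎

*Proof of Theorem 4.2.* By (7), we must compute $\mu_{xy}$. Part (1) follows from (5) with $N=T_y$.

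Fix a wall $w$, and put $g_u=\sum_j\dim L_u(T_wV^j)\,\tau^j$. Proposition 5.5 gives
$$(1-2\tau\zeta)\,g_w=1,\qquad (1-2\tau\zeta)\,g_{w+1+a}=\sum_j\dim D_a(j)\,\tau^{j+1},$$
and $g_u=0$ for every other $u$. Equation (5) becomes
$$\big((1-\tau\Gamma)^{-1}\big)_{xw}=\sum_{j\ge0}\mu_{x,w+j}\,g_{w+j}.\tag{8}$$
The lowest term of $g_{w+j}$ is $\tau^j$, so (8) determines the numbers $\mu_{x,w+j}$ uniquely.

Substitute the values in the theorem into the right hand side of (8). Using $\sum_at_{ia}\dim D_a(j)=\dim S_i(j)$ and (2), we obtain
$$\frac1{1-2\tau\zeta}\Big(1+\sum_{i\ge0}C_{i+1}(\Gamma)\,\zeta^{i+1}\Big)_{xw}.$$
By (3), this equals the left hand side of (8). ∎

## 7. Applications

We finish by making Theorem 4.2 explicit. Put $a_i=0$ for $i\le0$, and define the remaining $a_i$ by
$$
\sum_{i\ge1}a_iu^i=
\begin{cases}
\dfrac{u+u^3-u^4}{1-u-u^3}=u+u^2+2u^3+2u^4+3u^5+5u^6+7u^7+\cdots&\text{in type }E,\\[3mm]
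\dfrac{u}{1-u-u^2}=u+u^2+2u^3+3u^4+5u^5+8u^6+\cdots&\text{in type }F.
\end{cases}
$$
In type $F$ these are the Fibonacci numbers. In type $E$ they grow like $\psi^i$, where $\psi\approx1.4656$ satisfies $\psi^3=\psi^2+1$. Let $o$ be the branch vertex of $\Gamma$.

**Corollary 7.1.** *Let $w$ be a wall at distance $r$ from $o$, and let $y=w+j\in\Lambda$ with $j\ge1$. Let $x\in\Lambda$ lie on an infinite arm, at distance $s\ge0$ from $o$. Put $\chi=1$ if $x$ is at distance $j$ from $w$, and $\chi=0$ otherwise. Then*
$$[W(x):L(y)]\ \ge\ \chi+a_{(j-r-s)/2},$$
*with equality if $(t_{ia})$ is the identity matrix. In particular, whenever there is a wall, the largest decomposition number grows exponentially with $n$.*

*Proof.* Put $\lambda=\zeta+\zeta^{-1}$. By (3),
$$R:=1+\sum_{j\ge1}C_j(\Gamma)\zeta^j=(\zeta^{-1}-\zeta)(\lambda-\Gamma)^{-1}.$$
On an infinite arm, the solutions of the eigenvalue recurrence which tend to zero $\zeta$-adically are the multiples of $\zeta^s$. It follows first that $R_{ow}=R_{oo}\zeta^r$, and then that
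$$R_{xw}=\zeta^{\operatorname{dist}(x,w)}+(R_{oo}-1)\,\zeta^{r+s}.$$

In the equation for $R_{oo}$, an infinite arm contributes $\zeta$, a leaf contributes $1/\lambda$, and an arm with three vertices contributes $(\lambda^2-1)/(\lambda^3-2\lambda)$. If $\Sigma$ is the sum of the three contributions, then $R_{oo}=(\zeta^{-1}-\zeta)/(\lambda-\Sigma)$. With $u=\zeta^2$, this gives
$$R_{oo}=\frac{1-u^4}{1-u-u^3}\quad\text{in type }E,\qquad R_{oo}=\frac{1-u^2}{1-u-u^2}\quad\text{in type }F.$$
Hence $C_j(\Gamma)_{xw}=\chi+a_{(j-r-s)/2}$. All terms in Theorem 4.2(2) are therefore nonnegative, and $t_{aa}=1$, which proves the inequality and the case of equality. For the last assertion, take $s\le1$ and $j$ as large as possible. ∎

**Example.** Take $k=\mathbb Q$ and $\delta=2$, so that our modules are representations of the Coxeter group itself. This specialization is regular, and $(t_{ia})$ is the identity matrix. The unique wall is $6$ in type $E$, and $3^-$ in type $F$. For even $n\ge14$ we obtain
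$$[W(2):L(n-2)]=a_{n/2-6}\quad\text{in type }E_n,\qquad [W(1):L((n-1)^-)]=a_{n/2-3}\quad\text{in type }F_n.$$

Walls also occur in characteristic zero away from roots of unity. In type $E$, for $j\geq3$, the polynomial $\delta^2d_j$ is the characteristic polynomial of the tree on $0',2',0,1,\dots,j-1$. For $j\ge7$ this tree properly contains $\widetilde E_7$, so the largest root exceeds $2$, and it increases strictly with $j$. There are therefore infinitely many real $q>1$ at which the decomposition numbers of $TL(E_n)$ grow exponentially, although the Hecke algebras of all the finite parabolic subgroups are semisimple.
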